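\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tPsi}{\widetilde{\Psi}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{sett}{Standing Hypotheses}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\title[Recovering 3D quasi-geostrophic flow from the surface]{Recovering three-dimensional quasi-geostrophic flow from surface observations at the optimal resolution}
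\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that finitely many observations of the sea surface height determine the whole flow in the continuously stratified three-dimensional quasi-geostrophic system with horizontal diffusion. The interior potential vorticity is an arbitrary bounded function, and there is no restriction on the Reynolds number. We give an explicit data assimilation algorithm which converges exponentially from every initial guess and is stable under observational error. If the potential vorticity has size $M$ and the diffusivity is $\nu$, the interior requires surface wavenumbers up to order $(M/\nu)^{2/3}$. We show that this exponent is optimal, by constructing two steady flows with the same forcing whose surface heights agree at all wavenumbers up to that order. The algorithm continues each observed mode downward to a depth that depends on its wavenumber. The counterexample passes a deep instability upward through a sequence of exact transfers between Fourier modes.
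\end{abstract}

\maketitle

\section{Introduction and Main Results}

Since the work of Charney, Halem, and Jastrow \cite{CHJ}, a central question in data assimilation has been whether a dynamical model can supply the parts of a geophysical flow that are not measured. For the ocean the question is concrete. Satellite altimeters record the height of the sea surface at finite resolution, and one wants the currents at every depth.

Azouani, Olson, and Titi \cite{AOT} gave a rigorous framework for such problems, motivated by the determining modes of Foias and Prodi \cite{FP}. One runs a copy of the model, feeds back the misfit between the observations and their predicted values, and proves that the copy synchronizes with the true solution. This has been carried out for the three-dimensional (3D) planetary geostrophic and primitive equations \cite{FLT,Pei,Fur}, with observations distributed through the whole fluid. Less is known when most of the domain is unobserved. For the two-dimensional (2D) Navier--Stokes equations, \cite{BBJ} gives recovery up to a prescribed error from a subdomain, and \cite{DP} gives synchronization from boundary data in regimes such as large viscosity or small forcing.

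Jolly, Martinez, and Titi \cite{JMT} recovered a 3D quasi-geostrophic (QG) streamfunction from surface data when the interior potential vorticity vanishes identically. The flow is then a harmonic extension of its boundary values, which solve the 2D surface quasi-geostrophic (SQG) equation. Later work on time-averaged or noisy observations \cite{JMOT,BDHPZ} stays in this 2D setting. When interior potential vorticity is present, each depth carries its own unknown and can sustain its own instabilities. Oceanographers have developed many methods for this situation \cite{HM,Hai,LK,Wang}, and estimating the interior potential vorticity from the surface is a recognized difficulty \cite{Fre}. We know of no convergence theorem for it. The closest result appears to be that of Chueshov, Duan, and Schmalfuss \cite{CDS}, in which the top layer of a two-layer model determines the bottom layer under a restriction on the parameters.

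We consider the full QG system (cf.\ \cite{Ped}) in $\Omega=\T^2\times(0,1)$, where $\T^2=(\R/2\pi\Z)^2$ and $z\in[0,1]$ is the depth. The operators $\nabla$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\Delta$, and $\Lambda=(-\Delta)^{1/2}$ act only on the horizontal variable $x$. The streamfunction $\Psi$ determines the potential vorticity and, up to normalization, the two boundary buoyancies:
\begin{equation}\label{inv}
q=\Delta\Psi+\partial_z(a\,\partial_z\Psi),\qquad \theta_0=a\,\partial_z\Psi|_{z=0},\qquad\theta_1=-a\,\partial_z\Psi|_{z=1}.
\end{equation}
Here $a(z)>0$ describes the stratification. The evolution is given by
\begin{equation}\label{qg}
\begin{aligned}
\partial_tq+\nabla^\perp\Psi\cdot\nabla q+\beta\partial_1\Psi-\nu\Delta q&=f,&&0<z<1,\\
\partial_t\theta_0+\nabla^\perp\Psi\cdot\nabla\theta_0-\nu\Delta\theta_0&=f_0,&&z=0,\\
\partial_t\theta_1+\nabla^\perp\Psi\cdot\nabla\theta_1+r\Delta\Psi-\nu\Delta\theta_1&=f_1,&&z=1,
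\end{aligned}
\end{equation}
where $\nu>0$ is a horizontal eddy diffusivity, $\beta$ is the planetary vorticity gradient, and $r\geq0$ is the bottom Ekman drag. There is no vertical diffusion. We write $Q=(q,\theta_0,\theta_1)$, $F=(f,f_0,f_1)$, and $\cL\Psi=(\beta\partial_1\Psi,0,r\Delta\Psi|_{z=1})$, and we denote the solution of \eqref{inv} by $\Psi[Q]$. The sea surface height is proportional to $\Psi|_{z=0}$. The data are
\[
y(t)=J_h\Psi(t)|_{z=0}+\xi(t),
\]
where $J_h$ is an interpolant built from Fourier modes, local averages, or point values at resolution $h$, and $\xi$ is the observational error.

Our algorithm feeds the misfit into the advecting velocity. For $k\in\Z^2\setminus\{0\}$, let $U_k$ solve $(aU_k')'=|k|^2U_k$ with $U_k(0)=1$ and $U_k'(0)=0$. Given $N\geq1$, set
\begin{equation}\label{cont}
s(z)=\int_0^za^{-1/2},\qquad N(z)=N\Big(1-\frac{s(z)}{2s(1)}\Big),\qquad
(\cU\psi)(x,z)=\sum_{0<|k|\leq N(z)}U_k(z)\hat\psi(k)e^{ik\cdot x}.
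\end{equation}
When $a\equiv1$, we have $U_k=\cosh(|k|z)$ and $N(z)=N(1-z/2)$. The algorithm is
\begin{equation}\label{da}
\begin{gathered}
\partial_t\tQ+\nabla^\perp\tPsi\cdot\nabla\tQ+\cL\tPsi-\nu\Delta\tQ=F,\\
\tPsi=\Psi[\tQ]+\cU\,\Pi\big(y-J_h\Psi[\tQ]|_{z=0}\big).
\end{gathered}
\end{equation}
The operator $\Pi$, defined in section \ref{sect:obs}, converts the observations into Fourier modes with $|k|\leq N$. For modal observations it is just the projection onto those modes.

Suppose that $|q|\leq M$ and $|\theta_0|,|\theta_1|\leq\Theta$. Every solution with bounded initial data eventually satisfies such bounds, with $M,\Theta$ depending only on the parameters and the forcing. We show that \eqref{da} is globally well-posed (Theorem \ref{thm:wp}). We then show that $\tQ$ converges exponentially to $Q$ in all of $\Omega$, up to a term controlled by $\xi$, as soon as
\[
N\gtrsim 1+\Big(\frac{M+|\beta|}{\nu}\Big)^{2/3}+\frac{\Theta+r}{\nu},\qquad hN\leq\frac14
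\]
(Theorem \ref{thm:sync}). Observations at all depths would need only the exponent $1/2$ in place of $2/3$. The difference is real: for $N\leq c(M/\nu)^{2/3}$, no method can recover all such flows from the surface modes $|k|\leq N$ (Theorem \ref{thm:sharp}). Finally, we extend the convergence to fractional dissipation of any positive order on the boundary, with as little as linear damping in the interior, provided that the reference solution has a bounded gradient (Theorem \ref{thm:frac}).

The convergence rests on the fact that transport and diffusion in \eqref{qg} are horizontal, so they commute with every weight that depends only on depth. Different depths interact only through \eqref{inv}. The cutoff $N(z)$ is chosen so that the error in the corrected inversion obeys a Carleman estimate, which we read off from an explicit kernel. Carleman weights have been used to make reconstruction schemes contract in inverse problems \cite{BBE,LN}, and correcting the deep streamfunction while retaining the model's potential vorticity is an idea of Haines \cite{Hai}.

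The exponent $2/3$ is the one that occurs in Meshkov's counterexample for complex potentials \cite{Mes}, and our example follows his plan of raising the frequency layer by layer. Exact transfer between modes on a line in Fourier space was used by Rowan \cite{Row} for the advection--diffusion equation. In our case the transfer takes place in an elliptic problem, the control must itself be a QG flow confined to the layer, and the cascade must be started by an instability.

\section{Preliminaries}

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $a$.

\subsection{Function spaces}
The unknowns and forces are real and have zero horizontal mean at each level. Let $L^2_0$ be the mean-zero subspace of $L^2(\T^2)$, and let $X=L^2(0,1;L_0^2)\times L^2_0\times L_0^2$. We regard $Q\in X$ as a function of $z$ with respect to the measure $d\omega=dz+\delta_0+\delta_1$, taking the values $\theta_0,\theta_1$ at the two atoms. Thus
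\[
\|Q\|^2=\int\|Q(z)\|_{L^2}^2\,d\omega(z).
\]
We write $X^l=\{Q:\Lambda^lQ\in X\}$. By a solution of \eqref{qg} or \eqref{da} we mean one in $C([0,\infty);X)\cap L^2_{loc}([0,\infty);X^1)$. The function $\tPsi$ jumps at finitely many depths, which is harmless since it is only differentiated horizontally.

\subsection{Interpolant observables}\label{sect:obs}
We assume that $J_h:H^{3/2}(\T^2)\to L^2(\T^2)$ is bounded and linear, and that for mean-zero $\psi\in H^2$,
\begin{equation}\label{Jh}
\|\psi-J_h\psi\|_{L^2}\leq h\|\nabla\psi\|_{L^2}+h^2\|\Delta\psi\|_{L^2}.
\end{equation}
Modal, volume element, and nodal interpolants have these properties, with $h$ a fixed multiple of the mesh size \cite{AOT}. Let $P_N$ be the projection onto the modes $0<|k|\leq N$. If $hN\leq1/4$, then \eqref{Jh} shows that $P_NJ_hP_N$ is within $5/16$ of the identity on the range of $P_N$. We may therefore define $\Pi=(P_NJ_hP_N)^{-1}P_N$, and
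\begin{equation}\label{Pi}
\|\Pi\|_{L^2\to L^2}\leq2,\qquad \Pi J_hP_N=P_N.
\end{equation}
For modal observations we take $J_h=P_{4N}$. Then $\Pi=\Pi J_h=P_N$, so only the modes $|k|\leq N$ are used.

\subsection{Inversion of the potential vorticity}
Let $D_k$ solve the same equation as $U_k$, with $D_k(1)=1$ and $D_k'(1)=0$. The Wronskian $W_k=a(U_k'D_k-U_kD_k')=a(1)U_k'(1)$ is constant, and the solution of \eqref{inv} is
\begin{equation}\label{green}
\widehat{\Psi[Q]}(k,z)=-\int G_k(z,\zeta)\hat Q(k,\zeta)\,d\omega(\zeta),\qquad
G_k(z,\zeta)=\frac{U_k(z\wedge\zeta)D_k(z\vee\zeta)}{W_k}.
\end{equation}

\begin{lem}\label{lem:green}
Let $d=|s(z)-s(\zeta)|$. Then $0<U_k(z)\leq Ce^{|k|s(z)}$ and $0<G_k(z,\zeta)\leq C|k|^{-1}e^{-|k|d}$. Moreover, $G_k(z,\zeta)-U_k(z)G_k(0,\zeta)$ vanishes for $\zeta\geq z$, and for $\zeta<z$ its absolute value is at most $C|k|^{-1}\sinh(|k|d)$.
\end{lem}

\begin{proof}
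In the variable $s$, the equation $(au')'=|k|^2u$ becomes
\[
u_s=|k|v,\qquad v_s=|k|u-(\log\sqrt a)_s\,v.
\]
This system is cooperative. By comparison, a solution with nonnegative initial data lies between the multiples $\exp(\pm\int|(\log\sqrt a)_s|\,ds)$ of the solution with the same data and constant $a$. Hence $U_k$ and $W_k$ are comparable to $\cosh(|k|s)$ and $|k|\sinh(|k|s(1))$. By reflection, $D_k$ is comparable to $\cosh(|k|(s(1)-s))$. The first two bounds follow, since $|k|\geq1$.

The vanishing for $\zeta\geq z$ is immediate from \eqref{green}. For $z>\zeta$ the difference equals $-(U_k(z)D_k(\zeta)-U_k(\zeta)D_k(z))/W_k$. Up to sign, this is the solution with $u(\zeta)=0$ and $au'(\zeta)=1$, and the same comparison applies.
\end{proof}

The lemma and the embedding $H^{1/2}\hookrightarrow L^4$ give
\begin{equation}\label{ell}
\sup_z\|\Lambda^l\nabla\Psi[Q](z)\|_{L^2}\leq C\|\Lambda^lQ\|,\qquad \sup_z\|\nabla\Psi[Q](z)\|_{L^4}\leq C\|\Lambda^{1/2}Q\|.
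\end{equation}
Integration by parts in \eqref{inv} gives the energy
\begin{equation}\label{energy}
\mathsf E(Q):=\int_\Omega\big(|\nabla\Psi|^2+a|\partial_z\Psi|^2\big)=-\int(\Psi,Q)_{L^2}\,d\omega\leq C\|Q\|^2 .
\end{equation}

\section{Main Results and A Priori Estimates}

\begin{sett}
We assume the following.
\begin{enumerate}[({H}1)]
\item $a$ is positive and Lipschitz on $[0,1]$, $\nu>0$, $\beta\in\R$, and $r\geq0$.
\item $F$ is bounded and measurable for $t\geq0$. It may depend on time.
\item $N\geq1$, $J_h$ is as in section \ref{sect:obs}, and $hN\leq1/4$.
\item $Q$ solves \eqref{qg}, and $\|q(t)\|_{L^\infty(\Omega)}\leq M$ and $\|\theta_0(t)\|_{L^\infty},\|\theta_1(t)\|_{L^\infty}\leq\Theta$ for $t\geq t_0$.
\item $y=J_h\Psi[Q]|_{z=0}+\xi$, with $\xi\in L^4_{loc}([0,\infty);L^2)$.
\end{enumerate}
\end{sett}

Proposition \ref{prop:ball} below shows that (H4) holds for every solution with bounded initial data, with $M$ and $\Theta$ independent of those data.

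\begin{thm}\label{thm:wp}
Assume (H1)--(H3). For every $y\in L^4_{loc}([0,\infty);L^2)$ and $\tQ(0)\in X$, the system \eqref{da} has a unique global solution. So does \eqref{qg} for every $Q(0)\in X$.
\end{thm}

\begin{thm}\label{thm:sync}
Assume (H1)--(H5). There are constants $C_0,C_1$, depending only on $a$, such that if
\begin{equation}\label{res}
N\geq C_0\Big[\Big(\frac{M+|\beta|}{\nu}\Big)^{2/3}+\frac{\Theta+r}{\nu}\Big],
\end{equation}
then for every $\tQ(0)\in X$ and all $t\geq t_0$,
\begin{equation}\label{sync}
\|\tQ(t)-Q(t)\|^2\leq e^{C_1N}\Big(e^{-\nu(t-t_0)}\|\tQ(t_0)-Q(t_0)\|^2+\nu\int_{t_0}^te^{-\nu(t-t')}\|P_N\xi(t')\|_{L^2}^2\,dt'\Big).
\end{equation}
\end{thm}

By \eqref{ell} and \eqref{energy}, the same bound controls the full 3D gradient of $\Psi[\tQ]-\Psi[Q]$ in $L^2(\Omega)$, and the corresponding velocity error in $L^2(\T^2)$ uniformly in depth. Any other solution $Q'$ of \eqref{qg} solves \eqref{da} with its own data, so we also obtain the following.

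\begin{coro}\label{coro}
Assume (H1)--(H4) and \eqref{res}. If $Q'$ solves \eqref{qg} and $P_NJ_h\Psi[Q'-Q]|_{z=0}\to0$ as $t\to\infty$, then $\|Q'(t)-Q(t)\|\to0$. In particular, the modes $|k|\leq N$ of the sea surface height are determining.
\end{coro}

The dependence on $M/\nu$ cannot be improved.

\begin{thm}\label{thm:sharp}
Let $a\equiv1$ and $\beta=r=0$. There is an absolute constant $C$ with the following property. For all $\nu>0$ and $N\geq1$, there are an integer $K>N$, a continuous time-independent force $F=(f,0,0)$, and two distinct steady solutions $Q^\pm=(q^\pm,0,0)$ of \eqref{qg} such that
\[
\|q^\pm\|_{L^\infty(\Omega)}\leq C\nu N^{3/2},\qquad \Psi[Q^+-Q^-]|_{z=0}=A_0\cos(Kx_1),\qquad |A_0|\leq Ce^{-K/2}\|Q^+-Q^-\|.
\]
\end{thm}

\begin{rmk}
The two flows have the same surface modes up to $N=c(M/\nu)^{2/3}$, so no algorithm using those modes can tell them apart. Their entire surface heights differ by an exponentially small amount relative to $\|Q^+-Q^-\|$. Hence any estimate of the form \eqref{sync}, for any algorithm, must carry a factor of order at least $\exp(c(M/\nu)^{2/3})$. This matches $e^{C_1N}$ at the threshold \eqref{res}, up to the constant in the exponent. Both flows have $\theta_0=0$, so the surface buoyancy, which is the observable in \cite{JMT}, no longer suffices when $q\neq0$. We claim optimality in terms of $M/\nu$, not in terms of the size of $F$.
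\end{rmk}

For fractional dissipation, let $\cD Q=(\Lambda^\alpha q,\Lambda^\gamma\theta_0,\Lambda^\gamma\theta_1)$. When $q$ and $f$ vanish and $\beta=0$, the resulting system is a finite-depth version of the SQG model in \cite{JMT}.

\begin{thm}\label{thm:frac}
Assume (H1) and (H2) with $r=0$. Let $0\leq\alpha\leq2$ and $0<\gamma\leq2$, and replace $-\nu\Delta$ by $\nu\cD$ in \eqref{qg} and \eqref{da}. Let $Q$ be a solution with $\|\nabla Q(t)\|_{L^\infty}\leq M_1$ for $t\geq0$, observed without error through the modes $|k|\leq N$. Suppose that $N\geq1$ and
\[
N^{\min\{1/4,\,\gamma/2\}}\geq C_0(M_1+|\beta|)/\nu .
\]
Then for every $\tQ(0)\in X$, the system \eqref{da} has a global weak solution obtained by vanishing viscosity, and every such solution satisfies $\|\tQ(t)-Q(t)\|^2\leq e^{C_1N-\nu t}\|\tQ(0)-Q(0)\|^2$.
\end{thm}

\begin{rmk}
The gradient bound in Theorem \ref{thm:frac} is a hypothesis, and uniqueness is not asserted there. Some interior dissipation is necessary. Without it, every $\Psi=\chi(z)\cos x_2$ with $\chi\in C_c^\infty(0,1)$ is an unforced steady state that vanishes near the surface.
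\end{rmk}

\subsection{Uniform $L^\infty$ bounds}
The energy estimates below can be justified by horizontal Galerkin approximation and the uniqueness in Theorem \ref{thm:wp}.

\begin{prop}\label{prop:ball}
Assume (H1) and (H2). There are $M,\Theta$, depending only on $a,\nu,\beta,r$, and $\|F\|_{L^\infty}$, such that every solution of \eqref{qg} with $Q(0)\in X\cap L^\infty$ satisfies (H4) for some $t_0$. If $\beta=r=0$, one may take $M=\nu+C\|f\|_{L^\infty}/\nu$ and $\Theta=\nu+C\|(f_0,f_1)\|_{L^\infty}/\nu$.
\end{prop}

\begin{proof}
Call a quantity \emph{controlled} if for large $t$ it is bounded in terms of the listed data, and let $C'$ denote constants depending on those data. Testing \eqref{qg} with $-\Psi$ and using the trace inequality $\|\Psi\|^2\leq C\mathsf E(Q)$ gives
\[
\tfrac12\tfrac{d}{dt}\mathsf E(Q)+\nu\mathsf E(\Lambda Q)\leq C\|F\|\mathsf E(Q)^{1/2}.
\]
Since $\mathsf E(\Lambda Q)\geq\mathsf E(Q)$, the integral $\int_t^{t+1}\mathsf E(\Lambda Q)$ is controlled. Testing with $Q$ and using $\|\nabla\Psi\|^2\leq C\mathsf E(\Lambda Q)$ gives
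\[
\tfrac{d}{dt}\|Q\|^2+\nu\|\nabla Q\|^2\leq C'(1+\mathsf E(\Lambda Q)).
\]
So $\|Q\|$ and $\int_t^{t+1}\|\nabla Q\|^2$ are controlled. Next we test with $-\Delta Q$. By \eqref{ell}, the nonlinear term is at most $C\|Q\|^{1/2}\|\nabla Q\|\|\Delta Q\|^{3/2}$, whence
\[
\tfrac{d}{dt}\|\nabla Q\|^2\leq C'(1+\|Q\|^2\|\nabla Q\|^2)\|\nabla Q\|^2+C'.
\]
The uniform Gronwall lemma controls $\|\nabla Q\|$, and hence $\sup_z\|\nabla\Psi(z)\|_{L^4}$.

For $\omega$-almost every $z$, the function $v=Q(z)$ solves $\partial_tv+\nabla^\perp\Psi\cdot\nabla v-\nu\Delta v=\nabla\cdot g$, where
\[
\|g\|_{L^p}\leq C\|F(z)\|_{L^\infty}+C(|\beta|+r)\|\nabla\Psi(z)\|_{L^p},\qquad p=2,4.
\]
For such an equation one has
\[
\tfrac{d}{dt}\|v\|_{L^2}^2+\nu\|v\|_{L^2}^2\leq\nu^{-1}\|g\|_{L^2}^2,\qquad
\|v(t)\|_{L^\infty}\leq C\sup_{[t-1/\nu,\,t]}\big(\|v\|_{L^2}+\nu^{-1}\|g\|_{L^4}\big).
\]
The second inequality is De Giorgi's estimate \cite[Ch.\ III]{LSU}. Its constant does not depend on the drift, which drops out of the energy inequalities on $\T^2$ for the truncations of $v$. Since $Q(0)$ is bounded, the two inequalities give the claim uniformly in $z$.
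\end{proof}

\subsection{Weighted estimates for the corrected inversion}
Define the weight
\[
w(z)=\exp\Big(-Ns(z)+\frac{Ns(z)^2}{4s(1)}\Big),\qquad e^{-Ns(1)}\leq w\leq1.
\]
Since $\log w$ is quadratic in $s$, with derivative $-N(z)$, we have the identity
\begin{equation}\label{taylor}
\frac{w(z)}{w(\zeta)}=\exp\Big(N(z)\big(s(\zeta)-s(z)\big)-\frac{N(s(\zeta)-s(z))^2}{4s(1)}\Big).
\end{equation}
For $\rho\in X$, let $\Phi\rho=\Psi[\rho]-\cU(\Psi[\rho]|_{z=0})$. This is the error in $\tPsi$ when the error in $\tQ$ is $\rho$ and the data are modal and exact.

\begin{lem}\label{lem:carl}
For all $k\neq0$ and $z\in[0,1]$,
\begin{equation}\label{carl}
w(z)|\widehat{\Phi\rho}(k,z)|\leq\frac{C}{N+|k|}\int e^{-cN(z-\zeta)^2}w(\zeta)|\hat\rho(k,\zeta)|\,d\omega(\zeta).
\end{equation}
Moreover, $w(z)U_k(z)\leq Ce^{-cNz^2}$ whenever $|k|\leq N(z)$.
\end{lem}

\begin{proof}
We use Lemma \ref{lem:green}, the identity \eqref{taylor}, and $N/2\leq N(z)\leq N$. If $|k|>N(z)$, the kernel of $-\Phi$ is $G_k$, and
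\[
\frac{w(z)}{w(\zeta)}G_k(z,\zeta)\leq\frac{C}{|k|}e^{(N(z)-|k|)d-cNd^2}\leq\frac{C}{N+|k|}e^{-cNd^2}.
\]
If $|k|\leq N(z)$, the kernel is $G_k(z,\zeta)-U_k(z)G_k(0,\zeta)$, which vanishes unless $\zeta<z$. For $\zeta<z$, its absolute value times $w(z)/w(\zeta)$ is at most
\[
C\frac{\sinh(|k|d)}{|k|}e^{-N(z)d-cNd^2}\leq C\frac{\sinh(N(z)d)}{N(z)}e^{-N(z)d-cNd^2}\leq\frac{C}{N+|k|}e^{-cNd^2}.
\]
As $d\geq c|z-\zeta|$, this proves \eqref{carl}. The last assertion follows from \eqref{taylor} with $\zeta=0$.
\end{proof}

We measure errors in the norm
\[
\|\rho\|_w^2=\int_0^1w(z)^2\|\rho(z)\|_{L^2}^2\,dz+N^{1/2}\sum_{i=0,1}w(i)^2\|\rho(i)\|_{L^2}^2 .
\]

\begin{prop}\label{prop:vel}
Assume (H3) and (H5). Let $\rho=\tQ-Q\in X^1$ and $\phi=\tPsi-\Psi[Q]$. Then
\begin{equation}\label{vel}
N^{1/4}\|w\nabla\phi\|_{L^2(\Omega)}+\sup_zw(z)\|\nabla\phi(z)\|_{L^2}\leq C\big(N^{-5/4}\|\nabla\rho\|_w+N\|P_N\xi\|_{L^2}\big).
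\end{equation}
\end{prop}

\begin{proof}
The Gaussian in \eqref{carl} has $L^1$ norm $O(N^{-1/2})$ and $L^2$ norm $O(N^{-1/4})$. Also $w(i)\|\nabla\rho(i)\|_{L^2}\leq N^{-1/4}\|\nabla\rho\|_w$ for $i=0,1$. The Young and Cauchy--Schwarz inequalities therefore give
\begin{equation}\label{young}
N^{1/4}\|w(N+\Lambda)\nabla\Phi\rho\|_{L^2(\Omega)}+\sup_zw(z)\|(N+\Lambda)\nabla\Phi\rho(z)\|_{L^2}\leq CN^{-1/4}\|\nabla\rho\|_w.
\end{equation}
Let $\psi=(I-P_N)\Psi[\rho]|_{z=0}=\Phi\rho|_{z=0}$. By \eqref{Pi},
\[
\phi=\Phi\rho-\cU(\Pi J_h\psi-\Pi\xi).
\]
Since $\Pi\psi=0$, the bounds \eqref{Jh} and \eqref{young} give
\[
\|\nabla\Pi J_h\psi\|_{L^2}\leq2N\|J_h\psi-\psi\|_{L^2}\leq N^{-1}\|\Delta\psi\|_{L^2}\leq CN^{-5/4}\|\nabla\rho\|_w.
\]
Also $\|\nabla\Pi\xi\|_{L^2}\leq2N\|P_N\xi\|_{L^2}$. By the last assertion of Lemma \ref{lem:carl}, the left side of \eqref{vel}, evaluated at $\cU g$, is at most $C\|\nabla g\|_{L^2}$. Together with \eqref{young}, this proves \eqref{vel}.
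\end{proof}

\section{Proofs of Main Theorems}

\subsection{Proof of Theorem \ref{thm:wp}}
In this proof the constants may depend on all the parameters. The map $(\tQ,y)\mapsto\tPsi$ is linear. By \eqref{ell} and the boundedness of $J_h$ on $H^{3/2}$,
\begin{equation}\label{L4}
\sup_z\|\nabla\tPsi(z)\|_{L^4}\leq C(\|\Lambda^{1/2}\tQ\|+\|y\|_{L^2}).
\end{equation}
The heat equation maps data in $X$ and sources in $L^2(0,T;X^{-1})$ into $C([0,T];X)\cap L^2(0,T;X^1)$, and hence into $Z_T=L^4(0,T;X^{1/2})$, with bounds independent of $T$. By \eqref{L4},
\begin{align*}
\|\nabla^\perp\tPsi\cdot\nabla Q'\|_{L^2(0,T;X^{-1})}&\leq C(\|\tQ\|_{Z_T}+\|y\|_{L^4(0,T;L^2)})\|Q'\|_{Z_T},\\
\|\cL\tPsi\|_{L^2(0,T;X^{-1})}&\leq CT^{1/4}(\|\tQ\|_{Z_T}+\|y\|_{L^4(0,T;L^2)}).
\end{align*}
The norms of $y$ and of the linear solution tend to zero with $T$. The contraction principle in $Z_T$ therefore gives local existence, and the same estimates give uniqueness. The transport term is orthogonal to $\tQ$ at each level, so
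\[
\tfrac12\tfrac{d}{dt}\|\tQ\|^2+\nu\|\nabla\tQ\|^2\leq C\big(\|\tQ\|^{1/2}\|\nabla\tQ\|^{1/2}+\|y\|_{L^2}+\|F\|\big)\|\nabla\tQ\|.
\]
By the Young and Gronwall inequalities, $\tQ$ is bounded in $Z_T$ on every finite interval of existence. It thus has a limit in $X$ at the endpoint and can be continued. Omitting the feedback gives the proof for \eqref{qg}.\qed

\subsection{Proof of Theorem \ref{thm:sync}}
With $\rho$ and $\phi$ as in Proposition \ref{prop:vel},
\begin{equation}\label{err}
\partial_t\rho+\nabla^\perp\tPsi\cdot\nabla\rho-\nu\Delta\rho=-\nabla\cdot(Q\nabla^\perp\phi)-\cL\phi.
\end{equation}
Take the inner product with $\rho$ associated with $\|\cdot\|_w$. The transport term vanishes because the weight depends only on $z$. For $t\geq t_0$, (H4), the Poincar\'e inequality, and \eqref{vel} give
\begin{align*}
\tfrac12\tfrac{d}{dt}\|\rho\|_w^2+\nu\|\nabla\rho\|_w^2
&\leq\Big[(M+|\beta|)\|w\nabla\phi\|_{L^2(\Omega)}+2(\Theta+r)N^{1/4}\sup_zw\|\nabla\phi\|_{L^2}\Big]\|\nabla\rho\|_w\\
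&\leq C\Big[\frac{M+|\beta|}{N^{3/2}}+\frac{\Theta+r}{N}\Big]\big(\|\nabla\rho\|_w+N^{9/4}\|P_N\xi\|_{L^2}\big)\|\nabla\rho\|_w.
\end{align*}
If $C_0$ is large, then \eqref{res} makes the factor $C[\,\cdots]$ in the last line at most $\nu/4$. Hence
\[
\tfrac{d}{dt}\|\rho\|_w^2+\nu\|\rho\|_w^2\leq\nu N^{9/2}\|P_N\xi\|_{L^2}^2.
\]
Gronwall's inequality and the bounds $e^{-Ns(1)}\|\rho\|\leq\|\rho\|_w\leq N^{1/4}\|\rho\|$ yield \eqref{sync}.\qed

\begin{rmk}
If $P_N\Psi$ is observed at every depth, one can take $\tPsi=P_N\Psi+(I-P_N)\Psi[\tQ]$ and $w=1$. The error kernel is then bounded by $CN^{-1}e^{-cN|z-\zeta|}$. The same proof, with boundary weight $N$ in place of $N^{1/2}$, gives \eqref{res} with the exponent $1/2$.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sect:sharp}
Here and in the Appendix we reverse the vertical axis, so that $z$ increases toward the surface. We seek a background flow $\Psi$ and a perturbation $\phi\neq0$, both with zero normal derivative on the boundary, such that
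\begin{equation}\label{lin}
\Delta\rho=\nabla^\perp\Psi\cdot\nabla\rho+\nabla^\perp\phi\cdot\nabla q,\qquad q=(\Delta+\partial_z^2)\Psi,\quad\rho=(\Delta+\partial_z^2)\phi.
\end{equation}
Then, for any $\epsilon_*>0$, the streamfunctions $\nu(\Psi\pm\epsilon_*\phi)$ are steady solutions of \eqref{qg} with $\theta_0=\theta_1=0$ and the common force
\begin{equation}\label{force}
f=\nu^2\big(\nabla^\perp\Psi\cdot\nabla q+\epsilon_*^2\nabla^\perp\phi\cdot\nabla\rho-\Delta q\big).
\end{equation}
Equation \eqref{lin} is local in $z$ and invariant under horizontal rotations. It is also invariant under $(x,z)\mapsto(Kx,Kz)$, which multiplies $q$ by $K^2$. We will build its solution by stacking rescaled layers.

\subsubsection*{Reduction to a line of modes}
Let $(k_0,b)$ belong to the compact set
\[
\mathcal K=\{((1,0),(-1,1+\eps)):0\leq\eps\leq1\}\cup\{((3,0),(1,3))\}.
\]
Put $k_n=k_0+nb$, $\lambda_n=|k_n|$, $\sigma=\det(k_0,b)$, and $\jb n=1+|n|$. On $\mathcal K$, the numbers $\sigma$, $k_0\cdot b$, and $k_1\cdot b$ are nonzero, and $\lambda_n$ is comparable to $\jb n$. Take
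\[
\phi=\sum_{n\in\Z}u_n(z)\cos(k_n\cdot x),\qquad\Psi=\sum_{j\neq0}S_j(z)e^{ijb\cdot x},
\]
with $u_n$ and $S_j=S_{-j}$ real. Write $(Lu)_n=u_n''-\lambda_n^2u_n$ and $q_j=S_j''-j^2|b|^2S_j$. Then \eqref{lin} holds provided that
\begin{equation}\label{line}
Lu=\cN(S,u),\qquad \cN(S,u)_n=\frac{\sigma}{\lambda_n^2}\sum_{j\neq0}j\big(q_ju_{n-j}-S_j(Lu)_{n-j}\big).
\end{equation}

A \emph{block} is a solution of \eqref{line} on a compact interval, with $C^2$ components, for which the series $\sum\jb n^2(|u_n|+|(Lu)_n|+|S_n|+|q_n|)$ converges uniformly. A pair $(S,u)$ is \emph{pure in mode $p$} at an endpoint if all of $S_j,S_j',q_j,(Lu)_n$ vanish there, and $u_n=u_n'=0$ there for $n\neq p$. It is \emph{of type $(p,\tau)$} if, in addition, $(u_p,u_p')$ is a nonzero multiple of the Cauchy data at $0$ of
\[
Y_{p,\tau}(z)=e^{-\lambda_pz}+\tau e^{\lambda_pz}.
\]
The parameter $\tau$ is unchanged by rescaling.

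Let $\cH$ be the sequence space with norm $(\sum\lambda_n^2|v_n|^2)^{1/2}$ and coordinate vectors $e_n$. The operator
\[
(Bv)_n=\sigma\lambda_n^{-2}(v_{n-1}-v_{n+1})
\]
is bounded, skew-adjoint, and injective on $\cH$. If $S_{\pm1}=S^0$ and all other $S_j$ vanish, then \eqref{line} is equivalent to
\begin{equation}\label{T}
Lu=Tu,\qquad T(z)=q^0(z)(I+S^0(z)B)^{-1}B,\qquad q^0=(S^0)''-|b|^2S^0.
\end{equation}
Note that $\|(I+S^0B)^{-1}\|\leq1$. Let $L^1_\mu$ denote $L^1(0,R;\cH)$ with the weight $e^{\mu z}$. The next proposition, proved in the Appendix, turns approximate solutions into exact pure blocks.

\begin{prop}\label{prop:corr}
There is $\tau_0\in(0,1/4)$, and for each $A\geq1$ there are $\delta_A,C_A>0$, with the following property. Let $(k_0,b)\in\mathcal K$, $\mu=\lambda_0$, and $R\geq4$. Mark one or both endpoints of $[0,R]$. Suppose that:
\begin{enumerate}[(a)]
\item $S^0$ is smooth and vanishes within distance $2$ of the marked endpoints;
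\item $\Gamma=\operatorname{diag}(\Gamma_n)$, where $\Gamma_n(z,\zeta)$ is a Green kernel for $\partial_z^2-\lambda_n^2$ with
\[
e^{\mu(z-\zeta)}(|\Gamma_n|+|\partial_z\Gamma_n|)\leq Ae^{-(|n|-1)_+|z-\zeta|/A};
\]
\item $\|(I-T\Gamma)^{-1}\|\leq A$ on $L^1_\mu$;
\item $u^0$ is smooth and has finitely many nonzero components. Within distance $2$ of each marked endpoint $z_*$ it equals $c_*e^{-\mu z_*}Y_{p,\tau}(z-z_*)e_p$, where $p\in\{0,1\}$, $|\tau|\leq\tau_0$, and $c_*\in[1/A,A]$ may depend on $z_*$;
\item $\|Tu^0-Lu^0\|_{L^1_\mu}\leq\delta\leq\delta_A$.
\end{enumerate}
Then there is a block $(S^0+S,\ u^0+\Gamma\varrho+E)$ which is pure in the corresponding mode $p$ at each marked endpoint. The corrections $S$ and $E$ are supported within distance $1$ of the marked endpoints, and $E_p=0$ there. The coefficients $q_j$ of $S$ and the source $\varrho$ satisfy
\[
\sum_j\sup|q_j|+\|\varrho\|_{L^1_\mu}\leq C_A\delta .
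\]
If $S^0$ and $u^0$ vary continuously in $C^2$ with a parameter, and stay fixed within distance $2$ of the marked endpoints, then $\varrho$ varies continuously.
\end{prop}

\subsubsection*{Raising the wavenumber}
The first kind of block converts the wavevector $(1,0)$ into $(0,1+\eps)$.

\begin{lem}\label{lem:transfer}
Let $k_0=(1,0)$ and $k_1=(0,1+\eps)$. There are $\eps_0,C>0$ such that for $0<\eps\leq\eps_0$ and $|\tau|\leq\tau_0$ there is a block on $[0,1/\eps]$ with $\|q\|_{L^\infty}\leq C\eps$. It is of type $(1,\tau)$ at the upper endpoint and of type $(0,\tau')$, for some $|\tau'|\leq\tau_0$, at the lower endpoint.
\end{lem}

\begin{proof}
Let $R=1/\eps$, and mark both endpoints. Here $\mu=\lambda_0=1$, $\lambda_1=\sigma=1+\eps$, and $\lambda_n^2\geq5$ for all other $n$. Fix a smooth function $\vartheta(Z)$ equal to $0$ for $Z\leq1/4$ and to $\pi/2$ for $Z\geq3/4$. Set
\[
\eta=\vartheta'+\sin\vartheta\cos\vartheta,\qquad (y_0,y_1)=\exp\Big(-\int_0^Z\sin^2\vartheta\Big)(\cos\vartheta,\sin\vartheta).
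\]
Then $\eta$ is supported in $[1/4,3/4]$, and
\begin{equation}\label{two}
y_0'=-\eta y_1,\qquad y_1'=\eta y_0-y_1.
\end{equation}
Take $S^0=2\eps|b|^{-2}\eta(\eps z)$, so that $T=-2\eps\eta(\eps z)B+O(\eps^2)$. For $n=-1,2$, define $y_n$ by
\begin{equation}\label{corrector}
(1-\lambda_n^2)y_n=-2\eta\,\big(B(y_0e_0+y_1e_1)\big)_n.
\end{equation}
Our approximate solution is
\[
u^0=e^{-z}\big(y_0e_0+y_1e_1+\eps y_{-1}e_{-1}+\eps y_2e_2\big)(\eps z)+\tau y_1(1)\sin\vartheta(\eps z)\,e^{-R+\lambda_1(z-R)}e_1.
\]
It equals $e^{-z}e_0$ for $z\leq R/4$ and $y_1(1)e^{-R}Y_{1,\tau}(z-R)e_1$ for $z\geq3R/4$. In these regions $Tu^0=Lu^0=0$. Between them we use
\[
L\big(e^{-z}y(\eps z)e_n\big)=e^{-z}\big((1-\lambda_n^2)y-2\eps y'+\eps^2y''\big)e_n .
\]
The terms of order $\eps$ in $Tu^0-Lu^0$ cancel by \eqref{two} and \eqref{corrector}, and the term containing $\tau$ contributes $O(e^{-R/2})e^{-z}$. Thus $Tu^0-Lu^0=O(\eps^2)e^{-z}$, and its $L^1_\mu$ norm is $O(\eps)$.

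Let $\Gamma_n=-e^{-\lambda_n|z-\zeta|}/(2\lambda_n)$ for $n\neq1$, and let
\[
\Gamma_1=-\frac{1}{2\lambda_1}e^{\lambda_1(z\wedge\zeta-R)}\,Y_{1,\tau}(z\vee\zeta-R).
\]
These kernels satisfy (b), and $|\Gamma_n|\leq e^{-|z-\zeta|}$ for all $n$. For $\mu'=1-C_*\eps\geq0$, the norm of $\Gamma$ on $L^1_{\mu'}$ is therefore at most $2/(C_*\eps)$. Since $\|T(z)\|\leq C\eps$, a large absolute $C_*$ gives $\|T\Gamma\|\leq1/2$ on that space. The norms of $L^1_{\mu'}$ and $L^1_\mu$ agree up to the factor $e^{C_*}$, so (c) holds with $A$ independent of $\eps$.

Proposition \ref{prop:corr} now applies with $\delta=C\eps$ when $\eps$ is small. By the choice of $\Gamma_1$, the Cauchy data of $(\Gamma\varrho)_1$ at $R$ are an $O(\eps)e^{-R}$ multiple of those of $Y_{1,\tau}$ at $0$. So the upper endpoint is of type $(1,\tau)$. At the lower endpoint $(u_0,u_0')=(1,-1)+O(\eps)$, so $\tau'=O(\eps)$.
\end{proof}

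\subsubsection*{A neutral mode at the bottom}
The second kind of block supplies the energy of the perturbation.

\begin{lem}\label{lem:seed}
Let $k_0=(3,0)$ and $b=(1,3)$. There are $R,C>0$ such that for every $|\tau|\leq\tau_0$ there is a block on $[0,R]$ with $\|q\|_{L^\infty}\leq C$. It is of type $(0,\tau)$ at $z=R$ and satisfies $\partial_z\phi=\partial_z\Psi=0$ at $z=0$.
\end{lem}

\begin{proof}
Here $\mu=\lambda_0=3$, $|b|^2=10$, and $\lambda_n^2\geq13$ for $n\neq0$. We take $R\geq12$ and mark only the endpoint $R$. Fix a smooth $S_*>0$ equal to $1$ for $z\leq0$ and to $e^{-\sqrt{10}z}$ for $z\geq1$. For $\ell\in[1,8]$, set
\[
S^\ell(z)=S_*(z-\ell),\qquad V=(S^\ell)''/S^\ell-10.
\]
Then $V=-10$ on $[0,\ell]$ and $V=0$ for $z\geq9$. The kernels
\[
\Gamma_0=\tfrac13\sinh(3(\zeta-z))\mathbf 1_{\zeta>z},\qquad \Gamma_n=-\lambda_n^{-1}\cosh(\lambda_n(z\wedge\zeta))e^{-\lambda_n(z\vee\zeta)}\quad(n\neq0)
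\]
satisfy (b), uniformly in $R$. Since $\Gamma_n=O(1/\lambda_n)$ for $n\neq0$ and the $z$-derivatives obey (b), $\Gamma$ maps the unit ball of $L^1_\mu$ into a compact subset of $C([0,9];\cH)$ that does not depend on $R$.

We claim that $I-V\Gamma$ is invertible on $L^1_\mu$, uniformly in $R$ and $\ell$. Since $V\Gamma$ takes values in $L^1(0,9;\cH)$, it suffices to invert $I-V\Gamma$ on that space. There $V\Gamma$ is compact, independent of $R$, and continuous in $\ell$, so we need only check injectivity. If $\varrho=V\Gamma\varrho$, then $v=\Gamma_n\varrho_n$ solves $v''=(\lambda_n^2+V)v$ on $[0,\infty)$. For $n=0$ it vanishes for $z\geq9$, and hence everywhere. For $n\neq0$ it decays and $v'(0)=0$, so
\[
0=\int_0^\infty\big(v'^2+(\lambda_n^2+V)v^2\big)=\int_0^\infty\big((S^\ell)^2((v/S^\ell)')^2+(\lambda_n^2-10)v^2\big).
\]
Thus $v=0$, and the claim follows.

Now take $S^0=tS^\ell(z)\chi(z-R)$, where $t$ is large and the smooth cutoff $\chi$ equals $1$ on $(-\infty,-3]$ and $0$ on $[-2,\infty)$. On $[0,R-3]$ we have $q^0=VS^0$, and so
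\[
T-V=-V(I+S^0B)^{-1}.
\]
On $[0,9]$ we have $S^0\geq ct$. Since $B$ is skew-adjoint and injective, the spectral theorem shows that $(I+S^0B)^{-1}\to0$ there as $t\to\infty$, uniformly on compact subsets of $\cH$. On $[R-3,R]$ we have $\|T\|\leq Cte^{-\sqrt{10}R}$. Hence $\|(T-V)\Gamma\|$ is as small as we wish if first $t$ and then $R$ is taken large. In particular, (c) holds with a fixed $A$.

Let $u^0=ve_0$, where $v''=(9+V)v$ and $v=e^{-3R}Y_{0,\tau}(z-R)$ for $z\geq9$. The residual is $(T-V)u^0$. For the same reasons, it satisfies (e) with $\delta$ as small as we wish, uniformly in $\ell$ and $\tau$. Proposition \ref{prop:corr} gives a block for each $\ell$. By the choice of $\Gamma$, it is of type $(0,\tau)$ at $R$, and $u_n'(0)=0$ for $n\neq0$. Also $(S^0)'(0)=0$.

It remains to arrange that $u_0'(0)=0$. This number is continuous in $\ell$ and equals $v'(0)+O(\delta)$. As $R\to\infty$, $v'(0)$ tends uniformly to $e^{-3\ell}v_*'(-\ell)$, where $v_*''=(S_*''/S_*-1)v_*$ and $v_*=e^{-3z}$ for $z\geq1$. On $z\leq0$, $v_*$ is a nonzero solution of $v_*''=-v_*$, so $v_*'(-\ell)$ takes both signs for $\ell\in[1,8]$. We fix $t$ and $R$ so large that $u_0'(0)$ does too, for every $|\tau|\leq\tau_0$. The intermediate value theorem then supplies $\ell$.
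\end{proof}

\subsubsection*{Stacking the blocks}
Fix a multiple $i_0$ of $3$ with $i_0\geq1/\eps_0$. For a large integer $m$, let
\[
K_i=4m(i+i_0),\qquad \eps_i=\frac1{i+i_0},\qquad K=K_m,
\]
so that $(1+\eps_i)K_i=K_{i+1}$. We fill $[0,1]$ from below with the following layers.
\begin{enumerate}[(1)]
\item A block from Lemma \ref{lem:seed}, rescaled by $K_0/3$. Its thickness is at most $1/4$ for large $m$, and $|q|\leq Cm^2$ on it.
\item For $i=0,\dots,m-1$, a block from Lemma \ref{lem:transfer} with $\eps=\eps_i$, rescaled by $K_i$ and rotated by $i\pi/2$. Its thickness is $1/(\eps_iK_i)=1/(4m)$, and $|q|\leq C\eps_iK_i^2\leq Cm^3$ on it.
\item A top layer, of thickness $D\geq1/2$, on which $\Psi=0$ and $\phi=\cosh(K(1-z))\cos(k\cdot x)$. Here $k$ is the upper wavevector of the last block, so $|k|=K$.
\end{enumerate}
All wavevectors lie in $\Z^2\setminus\{0\}$, and they agree at the interfaces.

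We choose the parameters $\tau$ from the top down. The base of the top layer has $\tau=e^{-2KD}\leq\tau_0$. Each block is chosen to have, at its upper endpoint, the value of $\tau$ produced by the layer above it. Its $\phi$ is then multiplied by the constant that matches the Cauchy data. By purity, $\Psi$ and $\phi$ are $C^2$ across the interfaces and solve \eqref{lin}. The functions $q,\rho$ and their first two horizontal derivatives are continuous, so the force \eqref{force} is continuous.

Given $N$, take $m\leq C\sqrt N$ large with $4m^2\geq N$. Then $K>N$ and $\|q\|_{L^\infty}\leq CN^{3/2}$. Choose $\epsilon_*$ so that $\epsilon_*\|\rho\|_{L^\infty}\leq1$, and rotate so that $k=(K,0)$. At depth $1/2$, the difference of the two streamfunctions is $A_0\cosh(K/2)\cos(Kx_1)$. The bound on $A_0$ follows from \eqref{ell}.\qed

\subsection{Proof of Theorem \ref{thm:frac}}
We return to the depth coordinate and use the norm $\|w\rho\|$. By Young's inequality, every part of the kernel in \eqref{carl} that involves the interior gains a factor $N^{-1/4}$ or better. Between the atoms we use $|k|/(N+|k|)\leq(|k|/N)^{\gamma/2}$. Thus
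\[
\|w\nabla\Phi\rho\|\leq C(N^{-1/4}+N^{-\gamma/2})\|w\cD^{1/2}\rho\|.
\]
Add $-\eps\Delta\tQ$ to the left side of \eqref{da}. The proof of Theorem \ref{thm:wp} gives a global solution $\tQ^\eps$. By the analogue of \eqref{err}, the error $\rho=\tQ^\eps-Q$ satisfies
\[
\tfrac12\tfrac d{dt}\|w\rho\|^2+\nu\|w\cD^{1/2}\rho\|^2\leq(M_1+|\beta|)\|w\nabla\Phi\rho\|\|w\rho\|+\tfrac\eps4\|w\nabla Q\|^2.
\]
The hypothesis on $N$ bounds the first term on the right by $\frac\nu2\|w\cD^{1/2}\rho\|^2$. Hence
\begin{equation}\label{visc}
\|w\rho(t)\|^2\leq e^{-\nu t}\|w\rho(0)\|^2+C\eps M_1^2/\nu .
\end{equation}

On finite time intervals, $\tQ^\eps$ is bounded in $L^\infty_tX$, its boundary components are bounded in $L^2_tH^{\gamma/2}$, and each Fourier coefficient is uniformly Lipschitz in time with values in $L^2(d\omega)$. Along a subsequence, $\tQ^\eps(t)$ therefore converges weakly for every $t$, and the boundary components converge strongly in $L^2_{t,x}$. The map $q\mapsto\nabla\Psi[(q,0,0)]$ is compact from $L^2(\Omega)$ to $C([0,1];L^2)$, since on the mode $k$ it is compact with norm $O(|k|^{-1/2})$. So the velocities converge strongly in $L^2_tL^\infty_zL^2_x$, and the limit is a weak solution. Any such limit inherits \eqref{visc} with $\eps=0$, which proves the theorem.\qed

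\appendix
\section{Exact correction of approximate blocks}

We prove Proposition \ref{prop:corr}. The unwanted modes $p\pm j$ are cancelled by a small background mode $jb$, placed at distance about $1/j$ from the endpoint. This loses a power of $j$. The loss is recovered because the resulting error is quadratic and vanishes to high order at the endpoint. Weights that degenerate at an endpoint are used in a similar way in nonlinear control theory \cite{LTT}.

In the first two subsections we shift the index so that $p=0$, and we put the endpoint at $z=0$. We work on $\mathcal I=[0,1]$ or $[-1,0]$ and write $d=|z|$. All constants are uniform over $\mathcal K$ and the two choices of $p$.

\subsection{A moment problem}

\begin{lem}\label{lem:mom}
There is $\tau_0\in(0,1/4)$ with the following property. Let $Y=c_1e^{-\lambda_0z}+c_2e^{\lambda_0z}$ with $|c_1-1|,|c_2|\leq2\tau_0$. For each $j\geq1$ and $\mathbf m\in\R^6$, there is a smooth function on $\mathcal I$, supported in $1/(2j)\leq d\leq1/j$, whose integrals against
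\begin{equation}\label{six}
e^{\pm j|b|z},\qquad Ye^{\pm\lambda_jz},\qquad Ye^{\pm\lambda_{-j}z}
\end{equation}
are the entries of $\mathbf m$. It is linear in $\mathbf m$. Its supremum, and its Lipschitz constant with respect to $(c_1,c_2)$ in the supremum norm, are at most $Cj^9|\mathbf m|$.
\end{lem}

\begin{proof}
Let $\chi$ be smooth, positive on $(1/2,1)$, and zero elsewhere. Call the functions in \eqref{six} $\psi_1,\dots,\psi_6$. They are uniformly bounded for $d\leq1/j$. Let $\mathsf G_j$ be their Gram matrix for the measure $j\chi(jd)\,dz$ on $\mathcal I$. The function $j\chi(jd)\sum_i(\mathsf G_j^{-1}\mathbf m)_i\psi_i$ has the required moments. Since $\mathsf G_j$ is Lipschitz in $(c_1,c_2)$, uniformly in $j$, it suffices to prove that $\|\mathsf G_j^{-1}\|\leq Cj^4$.

Let $\alpha_{\pm j}=\lambda_{\pm j}-j|b|$. Since $\sigma\neq0$, the strict triangle inequality gives $|\alpha_{\pm j}|<\lambda_0$. Since $k_0\cdot b\neq0$, we have $\alpha_j\neq\alpha_{-j}$. The limits $\pm k_0\cdot b/|b|$ of $\alpha_{\pm j}$ have the same two properties. For each sign, three of the functions in \eqref{six} are $e^{\pm j|b|z}$ times
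\[
1,\qquad Ye^{\pm\alpha_jz},\qquad Ye^{\pm\alpha_{-j}z}.
\]
When $Y=e^{-\lambda_0z}$, these are exponentials with bounded, uniformly separated exponents. Their Wronskian matrix at $0$ therefore has a uniformly bounded inverse, and this persists for small $\tau_0$. By Taylor's formula, they have linear combinations with coefficients $O(j^2)$ which equal $(jz)^i+O(1/j)$ on $d\leq1/j$, for $i=0,1,2$.

The six functions $Z^ie^{\pm|b|Z}$ are linearly independent on every interval. With $Z=jz$, this gives $\|\mathsf G_j^{-1}\|\leq Cj^4$ for $j\geq j_0$. For each of the remaining $j$, the functions in \eqref{six} are six distinct exponentials when $Y=e^{-\lambda_0z}$, again by the strict triangle inequality and $\lambda_j\neq\lambda_{-j}$. A further reduction of $\tau_0$ handles these finitely many cases.
\end{proof}

\subsection{Cancellation at one endpoint}
Let $\kappa=13$. For sequences of continuous functions $g_n$ and of $C^1$ functions $v_n$ on $\mathcal I$, define
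\[
|g|_\sharp=\sum_n\jb n^2\sup d^{-2\kappa}|g_n|,\qquad
|v|_\flat=\sum_n\sup\,(d+\jb n^{-1})^{-2\kappa}(|v_n|+|v_n'|).
\]

\begin{lem}\label{lem:end}
Let $|\tau|\leq\tau_0$ and $u=Y_{0,\tau}e_0+v$. Suppose that $Lv=g$ and $|v|_\flat+|g|_\sharp\leq\delta$, with $\delta$ sufficiently small. Then there are $S$ and $E$, whose components vanish to infinite order at $d=1$, such that $E_0=0$, the pair $(S,u+E)$ is pure in mode $0$ at $z=0$, and
\[
\sum_{j\neq0}j^2\sup\big(|S_j|+|q_j|+|E_j|+|(LE)_j|\big)\leq C\delta.
\]
The remainder $g^*=\cN(S,u+E)-LE$ satisfies $|g^*|_\sharp\leq C\delta^2$. On the set of such pairs $(v,g)$, the map $(v,g)\mapsto g^*$ has Lipschitz constant at most $C\delta$.
\end{lem}

\begin{proof}
Let $Y$ solve $Y''=\lambda_0^2Y$ with the same Cauchy data at $0$ as $u_0$. For small $\delta$, Lemma \ref{lem:mom} applies to $Y$. For $j\geq1$, let $\delta_j$ be the sum of the four numbers $|v_{\pm j}(0)|$ and $|v_{\pm j}'(0)|$. Then $\sum j^{2\kappa}\delta_j\leq\delta$.

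Given $q_j$ supported in $1/(2j)\leq d\leq1/j$, define $S_j$ and $E_{\pm j}$ by
\[
S_j''-j^2|b|^2S_j=q_j,\qquad (LE)_{\pm j}=\pm\sigma j\lambda_{\pm j}^{-2}q_jY,
\]
with zero Cauchy data at $d=1$. By Green's formula, their Cauchy data at $0$ are determined by the moments of $q_j$ against the functions in \eqref{six}. We choose these moments so that $S_j$ and $v_{\pm j}+E_{\pm j}$ have zero Cauchy data at $0$. This requires $|\mathbf m|\leq Cj^2\delta_j$. Lemma \ref{lem:mom} then gives
\begin{equation}\label{loss}
|q_j|+|S_j|+|E_{\pm j}|+|(LE)_{\pm j}|\leq Cj^{11}\delta_j,
\end{equation}
and $S_j$ is supported in $1/(2j)\leq d\leq1/j$. This proves purity and the first estimate.

By construction $LE=\cN(S,Ye_0)$. Hence $g^*=\cN(S,\bar v)$, where $\bar v=u+E-Ye_0$. Every component of $\bar v$ has zero Cauchy data at $0$, and $L\bar v=g+LE$. We claim that
\begin{equation}\label{half}
\sum_{j\neq0}j^2\sup d^{-\kappa}(|q_j|+|S_j|)+\sum_n\sup d^{-\kappa}(|\bar v_n|+|(L\bar v)_n|)\leq C\delta.
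\end{equation}
The terms $q_j$, $S_j$, and $(LE)_{\pm j}$ are supported where $d^{-\kappa}\leq(2j)^\kappa$. They are covered by \eqref{loss}, since $2+\kappa+11=2\kappa$. For $d\leq1/(2\jb n)$ we have $(L\bar v)_n=g_n$, and integration from $0$ gives
\[
|\bar v_n|\leq Cd^{2\kappa}\sup d^{-2\kappa}|g_n|.
\]
For $n=0$ this holds on all of $\mathcal I$. For $n\neq0$ and $d\geq1/(2\jb n)$, we estimate $v_n$ by the definition of $|v|_\flat$ and $E_n$ by \eqref{loss}. This proves \eqref{half}.

The factor $\lambda_n^{-2}$ in $\cN$ cancels the weight $\jb n^2$ in $|\cdot|_\sharp$. So $|g^*|_\sharp$ is bounded by a constant times the product of the two sums in \eqref{half}, and $|g^*|_\sharp\leq C\delta^2$.

For fixed $Y$, the control is linear in the Cauchy data of $v$, and Lemma \ref{lem:mom} bounds its dependence on $Y$. The same estimates, applied to differences, show that $(v,g)\mapsto(S,\bar v)$ is Lipschitz with constant $C$ into the norm in \eqref{half}. The last assertion follows because $\cN$ is bilinear.
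\end{proof}

\subsection{Proof of Proposition \ref{prop:corr}}
Let $g$ be continuous and supported in the unit intervals adjacent to the marked endpoints. On each such interval $\mathcal I$, we shift the index and the origin as above, and we divide $u$, $E$, and $g$ by $c_*e^{-\mu z_*}$ before applying the norms and Lemma \ref{lem:end}. This is legitimate because \eqref{line} is linear in $u$. If both endpoints are marked, we add the two norms. Constants may now depend on $A$.

Define
\[
\varrho=(I-T\Gamma)^{-1}(Tu^0-Lu^0+g),\qquad u=u^0+\Gamma\varrho.
\]
Then $Lu=Tu+g$. Since $g$ and $S^0$ have disjoint supports, this is the same as
\begin{equation}\label{affine}
Lu=\cN(S^0,u)+g.
\end{equation}
By (c) and (e), $\|\varrho\|_{L^1_\mu}\leq C(\delta+|g|_\sharp)$. By (a) and (d), $\varrho=g$ within distance $2$ of the marked endpoints.

We estimate $v=\Gamma\varrho$ on $\mathcal I$ using (b). The part of $\varrho$ outside $\mathcal I$ lies at distance at least $1$ from $\mathcal I$, so it contributes at most $Ce^{-|n|/A}\|\varrho\|_{L^1_\mu}$ to $|v_n|+|v_n'|$. For the part inside $\mathcal I$, the inequality $d(\zeta)\leq(d(z)+\jb n^{-1})(1+\jb n|z-\zeta|)$ gives
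\[
\int_{\mathcal I}e^{-|n||z-\zeta|/A}d(\zeta)^{2\kappa}\,d\zeta\leq C(d(z)+\jb n^{-1})^{2\kappa}.
\]
Therefore $|v|_\flat\leq C(\delta+|g|_\sharp)$, and the affine map $g\mapsto v$ has Lipschitz constant $C$.

By Lemma \ref{lem:end}, the map $g\mapsto g^*$ sends the ball $|g|_\sharp\leq\delta$ into the ball of radius $C\delta^2$, with Lipschitz constant $C\delta$. If $\delta_A$ is small, it has a unique fixed point in that ball. The fixed point, and hence $\varrho$, depends continuously on parameters.

Let $S$ and $E$ be the corresponding corrections, extended by zero. Their supports do not meet that of $S^0$. By \eqref{affine} and $g^*=g$,
\[
\cN(S^0+S,u+E)=\cN(S^0,u)+LE+g^*=L(u+E).
\]
So $(S^0+S,u+E)$ solves \eqref{line}. Purity and the stated bounds follow from Lemma \ref{lem:end}.

It remains to check the summability required of a block. We have $u\in C([0,R];\cH)$, and the factor $B$ in $T$ gains two powers of $n$. Hence $\sum\jb n^6|(Tu)_n|^2$ is bounded on $[0,R]$, and $\sum\jb n^2|(Tu)_n|$ converges uniformly. Since $\varrho=Tu-Lu^0+g$, hypothesis (b) bounds $|(\Gamma\varrho)_n|$ by a multiple of $\jb n^{-4}+\sup|g_n|$. The remaining terms are controlled by $|g|_\sharp$ and Lemma \ref{lem:end}.\qed

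\begin{thebibliography}{99}
\bibitem{AOT} A. Azouani, E. Olson, E. S. Titi, \emph{Continuous data assimilation using general interpolant observables}, J. Nonlinear Sci. 24 (2014).
\bibitem{BBE} L. Baudouin, M. de Buhan, S. Ervedoza, \emph{Global Carleman estimates for waves and applications}, Comm. Partial Differential Equations 38 (2013).
\bibitem{BBJ} A. Biswas, Z. Bradshaw, M. S. Jolly, \emph{Data assimilation for the Navier--Stokes equations using local observables}, SIAM J. Appl. Dyn. Syst. 20 (2021).
\bibitem{BDHPZ} J. Br\"ocker, G. Del Sarto, M. Hieber, F. Palma, T. Z\"ochling, \emph{Continuous data assimilation for semilinear parabolic equations with multiplicative observation noise}, arXiv:2605.10322.
\bibitem{CHJ} J. Charney, M. Halem, R. Jastrow, \emph{Use of incomplete historical data to infer the present state of the atmosphere}, J. Atmos. Sci. 26 (1969).
\bibitem{CDS} I. Chueshov, J. Duan, B. Schmalfuss, \emph{Probabilistic dynamics of two-layer geophysical flows}, Stoch. Dyn. 1 (2001).
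\bibitem{DP} G. Del Sarto, B. Priyasad, \emph{Continuous data assimilation for the 2D Navier--Stokes equations from partial tangential boundary observations}, arXiv:2607.23707.
\bibitem{FLT} A. Farhat, E. Lunasin, E. S. Titi, \emph{On the Charney conjecture of data assimilation employing temperature measurements alone: the paradigm of 3D planetary geostrophic model}, Math. Clim. Weather Forecast. 2 (2016).
\bibitem{FP} C. Foias, G. Prodi, \emph{Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2}, Rend. Sem. Mat. Univ. Padova 39 (1967).
\bibitem{Fre} S. Fresnay, A. L. Ponte, S. Le Gentil, J. Le Sommer, \emph{Reconstruction of the 3-D dynamics from surface variables in a high-resolution simulation of North Atlantic}, J. Geophys. Res. Oceans 123 (2018).
\bibitem{Fur} K. Furukawa, \emph{Data assimilation to the primitive equations in $H^2$}, arXiv:2409.00579.
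\bibitem{Hai} K. Haines, \emph{A direct method for assimilating sea surface height data into ocean models with adjustments to the deep circulation}, J. Phys. Oceanogr. 21 (1991).
\bibitem{HM} W. R. Holland, P. Malanotte-Rizzoli, \emph{Assimilation of altimeter data into an ocean circulation model: space versus time resolution studies}, J. Phys. Oceanogr. 19 (1989).
\bibitem{JMOT} M. S. Jolly, V. R. Martinez, E. J. Olson, E. S. Titi, \emph{Continuous data assimilation with blurred-in-time measurements of the surface quasi-geostrophic equation}, Chin. Ann. Math. Ser. B 40 (2019); arXiv:1809.00106.
\bibitem{JMT} M. S. Jolly, V. R. Martinez, E. S. Titi, \emph{A data assimilation algorithm for the subcritical surface quasi-geostrophic equation}, Adv. Nonlinear Stud. 17 (2017); arXiv:1607.08574.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
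\bibitem{LK} G. Lapeyre, P. Klein, \emph{Dynamics of the upper oceanic layers in terms of surface quasigeostrophy theory}, J. Phys. Oceanogr. 36 (2006).
\bibitem{LN} T. T. Le, L. H. Nguyen, \emph{A convergent numerical method to recover the initial condition of nonlinear parabolic equations from lateral Cauchy data}, arXiv:1910.05584.
\bibitem{LTT} Y. Liu, T. Takahashi, M. Tucsnak, \emph{Single input controllability of a simplified fluid-structure interaction model}, ESAIM Control Optim. Calc. Var. 19 (2013).
\bibitem{Mes} V. Z. Meshkov, \emph{On the possible rate of decay at infinity of solutions of second order partial differential equations}, Mat. Sb. 182 (1991).
\bibitem{Ped} J. Pedlosky, \emph{Geophysical Fluid Dynamics}, 2nd ed., Springer, 1987.
\bibitem{Pei} Y. Pei, \emph{Continuous data assimilation for the 3D primitive equations of the ocean}, arXiv:1805.06007.
\bibitem{Row} K. Rowan, \emph{Superexponential dissipation enhancement on $\T^d$}, arXiv:2509.02081.
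\bibitem{Wang} J. Wang, G. R. Flierl, J. H. LaCasce, J. L. McClean, A. Mahadevan, \emph{Reconstructing the ocean's interior from surface data}, J. Phys. Oceanogr. 43 (2013).
\end{thebibliography}

\end{document}
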